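# The query complexity of price intervention in network games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Parasnis and Amin showed that a planner can learn the welfare-maximizing prices of a linear-quadratic network game by local polling. On a $d$-regular graph their theorem needs a network effect $\delta<1/d^2$, although the equilibrium exists up to $1/d$. They give no lower bound. We determine the query complexity, up to constant factors, on the whole range $\delta\rho(G)<1$. For well-conditioned cost matrices and relative error $\varepsilon$, it is $\Theta(\kappa^2\Gamma^2H/\varepsilon^2)$ on directed networks and $\Theta(\kappa^2\Gamma^2\sqrt H/\varepsilon^2)$ on undirected networks. Here $\kappa$ bounds the planner's condition number, $\Gamma$ bounds $\|(I-\delta G)^{-1}\|$, and $H$ bounds the normalized fourth moment of the Katz–Bonacich centralities. We also improve their rate under their own hypotheses.

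## 1. The problem and previous results

Norms are Euclidean or spectral. For $f\in\mathbb R^n$ write $\langle f\rangle=\frac1n\sum_i f_i$. Products, powers and inequalities of vectors are entrywise.

### 1.1 Model

We use the model of [1], with $n$ agents and $m$ activities. The network is a nonnegative matrix $G$ with zero diagonal and in-degrees $d_i=\sum_jG_{ij}$. Let $\bar d=\max_i d_i$ and $A=\delta G$, where $\delta>0$. We assume only the standard equilibrium condition $\rho(A)<1$ on the spectral radius [2]. Put
$$K=(I-A)^{-1},\qquad c=K\mathbf 1,\qquad C=\langle c^2\rangle^{1/2}.$$
Thus $c$ is the vector of Katz–Bonacich centralities.

Agent $i$ has a symmetric $m\times m$ technology $W_i$ with $0\prec\underline\lambda I\preceq W_i\preceq\bar\lambda I$. Let $\kappa_W=\bar\lambda/\underline\lambda$. The welfare kernel is
$$\Phi=\frac1n\sum_iX_iW_iX_i,\qquad X_i=\sum_jK_{ij}W_j^{-1}.$$
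Given $\nu>0$, $\Psi\succ\nu\Phi$ and $p_0\neq0$, the planner seeks
$$p_*=(\Psi-\nu\Phi)^{-1}\Psi p_0 .$$
Rescale $\nu$ and $\Psi$ together so that $\|\Psi\|=1$. Set $\kappa_\Psi=\|\Psi^{-1}\|$ and $\kappa_\nu=(1-\nu\|\Psi^{-1/2}\Phi\Psi^{-1/2}\|)^{-1}$.

The planner knows $n,\delta,\nu,\Psi,p_0$ and upper bounds on the condition and heterogeneity parameters used below. A **query** names an agent $i$. It returns $d_i$, $W_i$ and, if $d_i>0$, a fresh random in-neighbour $j$, drawn with probability $G_{ij}/d_i$. As in [1], our algorithms use $W_i$ only through products $W_i^{\pm1}x$, and the complexity analysis assumes truthful answers.

### 1.2 The best previous result

The algorithm Poll of [1] runs two independent random walks from a uniformly random agent. Each has length $k$ with probability $(1-\delta)\delta^k$. A walk $j_0,\dots,j_k$ has weight $\Pi_k=\prod_{l<k}d_{j_l}$. Let $Z_{\rm P}$ be $(1-\delta)^{-2}$ times the product of the two weights, and define
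$$\sigma_{\mathcal X}^2=\operatorname{Var}Z_{\rm P},\qquad \sigma_{\mathcal A}^2=\mathbb E\|W_i^{-1}-\mathbb EW_i^{-1}\|_F^2 .$$
This is the version of $\sigma_{\mathcal X}$ used in the proof in [1], up to a bounded factor.

**Theorem A** ([1, Theorem 1]). *Let $G$ be unweighted, $\delta<1/\sqrt2$, and $\delta\|DG\|<1$, where $D=\operatorname{diag}(d_i)$. Let the $W_i$ be identically distributed, with a law independent of the network. For large enough $t$, the mean squared relative error after $t$ rounds of Poll is $O\big((\nu\kappa_\nu\kappa_\Psi)^2V_{\rm P}\,\frac{\log t}{t}\big)$, where*
$$V_{\rm P}=\kappa_W^2\Big(\sigma_{\mathcal A}^2\sigma_{\mathcal X}^2+\max\big\{(1-\delta\|G\|)^{-2}\sigma_{\mathcal A}^2,\ \bar\lambda^{-2}\sigma_{\mathcal X}^2\big\}\Big).$$

The restriction on $\delta$ is inherent to Poll. On a $d$-regular graph its walk weight has second moment $(1-\delta)\sum_k(\delta d^2)^k$, which is infinite for $\delta\ge d^{-2}$. I know of no later improvement of Theorem A and of no lower bound for this problem.

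### 1.3 Related work

Sublinear-time linear solvers [3, 4, 5] require diagonal dominance, and [3] proves a nearly quadratic lower bound in the condition number for estimating one coordinate. On an undirected network, diagonal dominance means $\delta\bar d\le1$. This can fall short of the equilibrium threshold by a factor $\sqrt{\bar d}$.

The von Neumann–Ulam random walk estimator [6] can have infinite variance even when $\rho(A)<1$ [7]. Finite variance can be restored by branching [8], or by transition matrices precomputed from the whole system [9]. We use the classical idea of branching.

Optimal query bounds for moments of degrees, rather than of centralities, are in [10]. Query-based interventions in specific random graph models are studied in [11].

## 2. New results

Fix $\kappa_0\ge1$. Let $\mathcal D(\Gamma,H,\kappa)$ be the class of all instances, with any $n$ and $m$, that satisfy
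$$\|K\|\le\Gamma,\qquad \langle c^4\rangle\le H\,C^4,\qquad \kappa_\nu\le\kappa,\qquad \kappa_W,\kappa_\Psi\le\kappa_0 .$$
Note that $1\le C\le\Gamma$, and that $\langle c^4\rangle\le nC^4$ always holds. Let $\mathcal U(\Gamma,H,\kappa)$ be the subclass with $G$ symmetric.

Let $Q(\cdot,\varepsilon)$ be the least worst-case number of queries with which an adaptive randomized algorithm can output $\hat p$ satisfying $\|\hat p-p_*\|\le\varepsilon\|p_*\|$, with probability at least $2/3$ on every instance of the class.

**Theorem 1.** *For $\Gamma\ge10$, $H\ge400$, $\kappa\ge2$ and $0<\varepsilon\le10^{-4}$,*
$$Q(\mathcal D,\varepsilon)=\Theta\!\left(\frac{\kappa^2\,\Gamma^2H}{\varepsilon^2}\right),\qquad Q(\mathcal U,\varepsilon)=\Theta\!\left(\frac{\kappa^2\,\Gamma^2\sqrt H}{\varepsilon^2}\right).$$
*The constants depend only on $\kappa_0$. The upper bounds hold for all $\Gamma,H,\kappa\ge1$ and $\varepsilon\le1$. The lower bounds hold already for unweighted graphs with $m=1$ and $W_i=\Psi=1$.*

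The bounds involve neither $n$, $m$ nor the degrees. No distributional assumption is made on the technologies.

The upper bounds come from an explicit counterpart of Theorem A. A *poll* is a randomized procedure that returns an unbiased estimate $\hat\Phi$ of $\Phi$. Let $V$ be the least number with $\mathbb E\|(\hat\Phi-\Phi)x\|^2\le V\|x\|^2$ for all $x$. Put $\sigma^2=(\nu\kappa\kappa_\Psi)^2V$ and choose any $t_0\ge\max\{4\kappa\kappa_\Psi,8\sigma^2\}$. Using independent polls $\hat\Phi_t$, iterate
$$x_0=0,\qquad x_{t+1}=x_t-\frac{2\kappa\kappa_\Psi}{t+t_0+1}\Big(\Psi(x_t-p_0)-\nu\hat\Phi_tx_t\Big).\tag{1}$$

**Theorem 2.** *For every poll and every $t\ge1$,*
$$\frac{\mathbb E\|x_t-p_*\|^2}{\|p_*\|^2}\le\frac{8\sigma^2}{t}+\frac{t_0^2}{t^2}.\tag{2}$$
*With $\Lambda=\kappa_W/\underline\lambda$, the following polls exist for arbitrary technologies.*

| Poll | Networks | Expected queries | Bound on $V$ |
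|---|---|---|---|
| (a) | all | $\le8\Gamma C$ | $4\Lambda^2HC^4$ |
| (b) | undirected | $\le4C$ | $5\Lambda^2\Gamma^2\sqrt H\,C^3$ |
| (c) | $\delta\bar d\le1/\sqrt2$ | $O(1)$ | $256\Lambda^2$ |

*Under the hypotheses of Theorem A, poll (c) applies and, on average over the technologies,*
$$\mathbb EV=O\big(\kappa_W^2\sigma_{\mathcal A}^2+\underline\lambda^{-2}\min\{1,\delta\sigma_{\mathcal X}^2\}\big).\tag{3}$$

For random technologies, $\underline\lambda$, $\bar\lambda$ and $\kappa$ are read as almost sure bounds. Since $2V_{\rm P}\ge\kappa_W^2\sigma_{\mathcal A}^2+\underline\lambda^{-2}\sigma_{\mathcal X}^2$, the bound (3) is always $O(V_{\rm P})$. So even where Theorem A applies, we remove the logarithm, the product $\sigma_{\mathcal A}^2\sigma_{\mathcal X}^2$, and the divergence as $\delta\|DG\|\uparrow1$.

**Theorem 3.** *Fix $\Gamma\ge2$, $\kappa\ge2$ and $\varepsilon\le10^{-4}$, and impose no bound on $H$. Over instances with at most $n$ agents, the query complexity is $\Theta(n)$ for directed networks and $\Theta(\sqrt n)$ for undirected networks. Both lower bounds hold on unweighted forests.*

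Our dependence on $\kappa_0$ is polynomial, and we do not claim that it is optimal. We do not address the incentive results of [1].

## 3. From polls to prices

**Proof of (2).** Let $M=\Psi-\nu\Phi$ and $a=1/(\kappa\kappa_\Psi)$. Then $aI\preceq\Psi/\kappa\preceq M\preceq I$ and $Mp_*=\Psi p_0$. Write $s=t+t_0$, $\beta=2/(s+1)$ and $e_t=x_t-p_*$. Iteration (1) becomes
$$e_{t+1}=\big(I-\tfrac\beta aM\big)e_t+\tfrac{\beta\nu}{a}(\hat\Phi_t-\Phi)x_t .$$
Since $\beta\le a/2$, the first matrix has norm at most $1-\beta$. The second term has conditional mean zero. Hence $r_t=\mathbb E\|e_t\|^2/\|p_*\|^2$ satisfies
$$r_{t+1}\le(1-\beta)^2r_t+2\beta^2\sigma^2(r_t+1)\le(1-\beta)r_t+2\beta^2\sigma^2,$$
where we used $\beta(1+2\sigma^2)\le1$. Multiplying by $s(s+1)$ gives
$$s(s+1)r_{t+1}\le s(s-1)r_t+8\sigma^2 .$$
Summing from $r_0=1$ yields $(t+t_0)(t+t_0-1)r_t\le t_0^2+8\sigma^2t$, which implies (2). ∎

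All our polls have the form
$$\hat\Phi=\sum_\ell\omega_\ell\,W_{k_\ell}^{-1}W_{i_\ell}W_{j_\ell}^{-1},\qquad\omega_\ell\ge0.\tag{4}$$
The weights and indices are sampled without looking at the technologies, and the expected total weight of each triple $(k,i,j)$ is $K_{ik}K_{ij}/n$. Let $Z=\sum_\ell\omega_\ell$. Each matrix product in (4) has norm at most $\Lambda$, so
$$\mathbb E\hat\Phi=\Phi,\qquad\mathbb EZ=C^2,\qquad V\le\Lambda^2\,\mathbb EZ^2.\tag{5}$$

We also need a scale-free form of this bound. Since $X_i\succeq(c_i/\bar\lambda)I$, we have $\Phi\succeq\underline\lambda\bar\lambda^{-2}C^2I$. Together with $\nu\Phi\prec\Psi$, this gives $\nu\kappa_\Psi\Lambda C^2\le\kappa_W^3$. Therefore
$$\sigma^2\le\kappa^2\kappa_W^6\,\mathbb EZ^2/C^4.\tag{6}$$

## 4. The three polls

Let $B$ be a nonnegative matrix with $\rho(B)<1$, and let $R=(I-B)^{-1}$. In a *$B$-cascade*, each particle of type $x$ independently has $\operatorname{Poisson}(B_{xy})$ children of each type $y$. Starting from one particle of type $x$, the expected total number of particles of type $y$ is $R_{xy}$. The following second-moment identity is standard in branching process theory [12].

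**Lemma 4.** *Let $f\ge0$, and let $S_x$ be the sum of $f(\text{type})$ over all particles of a cascade started at $x$. With $\mu=Rf$, we have $\mathbb ES_x=\mu_x$ and $\mathbb ES_x^2=(R\mu^2)_x$.*

*Proof.* Let $\mu^{(k)}$ and $q^{(k)}$ be the first and second moments when only generations $0,\dots,k$ are counted. Then $\mu^{(k)}=\sum_{l\le k}B^lf$. The descendants of the root contribute a compound Poisson variable, whose variance is $(Bq^{(k-1)})_x$. Thus $q^{(k)}=(\mu^{(k)})^2+Bq^{(k-1)}$, with $q^{(-1)}=0$. So $q^{(k)}=\sum_{l\le k}B^l(\mu^{(k-l)})^2$. Let $k\to\infty$ and use monotone convergence. ∎

An $A$-cascade can be simulated locally. A particle at $i$ has $\operatorname{Poisson}(\delta d_i)$ children, each placed at an independent random in-neighbour. This costs at most two queries per particle.

### Poll (a): arbitrary networks

Let $r=\lceil\Gamma\rceil$. Choose $i$ uniformly and run $r$ independent $A$-cascades from $i$. Let $\hat X$ be $1/r$ times the sum of $W_j^{-1}$ over the locations $j$ of all their particles. Form a second copy $\hat X'$, independently given $i$, and return $\hat\Phi=\hat XW_i\hat X'$.

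This has the form (4). The expected number of particles is $2r\langle c\rangle\le4\Gamma C$.

Here $Z=\hat c\,\hat c'$, where $\hat c$ and $\hat c'$ are the two average cascade sizes. Lemma 4 with $f=\mathbf 1$ gives $\mathbb E[\hat c^2\mid i]\le c_i^2+(Kc^2)_i/r$. Since $\|K\|\le r$,
$$\mathbb EZ^2\le\tfrac1n\big\|c^2+r^{-1}Kc^2\big\|^2\le4\langle c^4\rangle\le4HC^4.\tag{7}$$

### Poll (b): undirected networks

Poll (a) chooses the middle index $i$ of (4) uniformly, so it rarely finds central agents. On an undirected network we can start from an end index instead. The cascade then reaches $i$ at a rate proportional to $c_i$.

Particles now carry a sign. Start with one particle $(j,+)$, where $j$ is uniform.

- A particle of either sign reproduces as in an $A$-cascade, and these children inherit its sign.
- A particle $(i,+)$ also has $\operatorname{Poisson}(1/\Gamma)$ children of type $(i,-)$.

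Each particle $(k,-)$ contributes $\Gamma\,W_k^{-1}W_iW_j^{-1}$ to $\hat\Phi$, where $i$ is the agent at which its ancestral line changed sign. The expected weight of $(k,i,j)$ is
$$\tfrac1n\,K_{ji}\cdot\Gamma^{-1}\cdot K_{ik}\cdot\Gamma=K_{ik}K_{ij}/n,$$
by symmetry of $K$. So this poll has the form (4).

The process is a cascade with
$$B=\begin{pmatrix}A&\Gamma^{-1}I\\0&A\end{pmatrix},\qquad R=\begin{pmatrix}K&\Gamma^{-1}K^2\\0&K\end{pmatrix}.$$
Its expected size is $\langle c\rangle+C^2/\Gamma\le2C$. Put $y=Kc$. Lemma 4 with $f=(0,\Gamma\mathbf 1)$ gives $\mu=(y,\Gamma c)$ and
$$\mathbb EZ^2=\tfrac1n\mathbf 1^T\big(Ky^2+\Gamma K^2c^2\big)=\langle cy^2\rangle+\Gamma\langle yc^2\rangle.\tag{8}$$

By Cauchy–Schwarz, the second term is at most $\Gamma^2\sqrt HC^3$. For the first term, the $\ell_2$ bound on $K$ is not enough, because $y$ might concentrate where $c$ is largest. The next lemma rules this out. Its proof interpolates between $L^2$ and $L^\infty$ bounds for the Doob transform of $A$ by $c$.

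**Lemma 5.** *If $A$ is symmetric, then $\langle cy^2\rangle\le4\Gamma^2\sqrt H\,C^3$.*

*Proof.* Let $\varrho=\|A\|$. By Perron–Frobenius, $\varrho$ is an eigenvalue of $A$, so $(1-\varrho)^{-1}\le\Gamma$. Since $Ac=c-\mathbf 1\le c$, we have $0\le A^kc\le c$ for all $k$. Hence
$$\big\langle(A^kc)^4/c^2\big\rangle\le\big\langle(A^kc)^2\big\rangle\le\varrho^{2k}C^2 .$$
Apply Minkowski's inequality, in $\ell_4$ with weights $c^{-2}$, to $y=\sum_kA^kc$:
$$\langle y^4/c^2\rangle^{1/4}\le C^{1/2}\sum_{k\ge0}\varrho^{k/2}\le2\Gamma C^{1/2}.$$
By Cauchy–Schwarz, $\langle cy^2\rangle\le\langle c^4\rangle^{1/2}\langle y^4/c^2\rangle^{1/2}\le\sqrt HC^2\cdot4\Gamma^2C$. ∎

Thus poll (b) satisfies
$$\mathbb EZ^2\le5\Gamma^2\sqrt H\,C^3.\tag{9}$$

### Poll (c): the regime of Theorem A

In an unweighted graph, row $i$ of $DG$ has norm $d_i^{3/2}$. So $\delta\|DG\|<1$ gives $\delta\bar d<\bar d^{-1/2}\le1/\sqrt2$ when $\bar d\ge2$. When $\bar d\le1$, the hypothesis $\delta<1/\sqrt2$ gives the same conclusion.

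Assume then that $\delta\bar d\le1/\sqrt2$. We use the absorbed walk of [6], also used in [4]. At agent $j$ it moves to a random in-neighbour with probability $\delta d_j$, and otherwise it stops. Started at $i$, it stops at $j$ with probability $K_{ij}/a_j$, where $a_j=(1-\delta d_j)^{-1}<4$.

Run two independent such walks from a uniform $i$, with endpoints $J$ and $J'$. Return $a_Ja_{J'}W_J^{-1}W_iW_{J'}^{-1}$. This has the form (4), with $Z\le16$ and $O(1)$ expected queries. Together with (5), (7) and (9), this proves the table in Theorem 2.

**Proof of (3).** Following [1], let $U=\mathbb EW_i^{-1}$ and write
$$W_k^{-1}W_iW_j^{-1}-U=(W_k^{-1}-W_i^{-1})W_iW_j^{-1}+(W_j^{-1}-U).$$
For fixed indices, the root mean square of the norm of this matrix is at most $3\kappa_W\sigma_{\mathcal A}$. For fixed technologies, $V\le\mathbb E\|\hat\Phi-C^2U\|^2$, because the mean minimizes mean squared distance. Split $\hat\Phi-C^2U=(\hat\Phi-ZU)+(Z-C^2)U$ to get
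$$\mathbb EV\le18\kappa_W^2\sigma_{\mathcal A}^2\,\mathbb EZ^2+2\underline\lambda^{-2}\operatorname{Var}Z .$$
Since $Z\le16$, it remains to prove $\operatorname{Var}Z=O(\delta\sigma_{\mathcal X}^2)$.

We have $|a_j-(1-\delta)^{-1}|\le16\delta|d_j-1|$. Therefore
$$\operatorname{Var}Z=O\big(\delta^2\,\mathbb E(d_J-1)^2\big)=O\Big(\delta^2\sum_k\delta^k\big\langle G^k(d-\mathbf 1)^2\big\rangle\Big).$$
Let $j_0,j_1,\dots$ be the unabsorbed walk from a uniform agent, staying put at agents of in-degree zero. Let $u_k=\mathbb E(\Pi_k-1)^2$. Since $\Pi_k$ is a nonnegative integer, $\Pi_k\le\Pi_k^2$. Hence
$$\big\langle G^k(d-\mathbf 1)^2\big\rangle=\mathbb E\big[\Pi_k(d_{j_k}-1)^2\big]\le\mathbb E(\Pi_{k+1}-\Pi_k)^2\le2u_{k+1}+2u_k .$$
It follows that $\operatorname{Var}Z=O(\delta\sum_k\delta^ku_k)$.

Finally, $\sigma_{\mathcal X}^2=\frac12\mathbb E(Z_{\rm P}-Z_{\rm P}')^2$ for an independent copy $Z_{\rm P}'$. Restrict this expectation to the event that three specified walks, out of the four involved, have length zero. This gives $\sigma_{\mathcal X}^2\ge\frac12\sum_k\delta^ku_k$, which completes the proof of Theorem 2. ∎

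## 5. The upper bounds in Theorem 1

Suppose a number $S\ge\sigma^2$ is known. Run (1) with $t_0=\max\{4\kappa\kappa_\Psi,8S\}$ for $t=\lceil100t_0/\varepsilon^2\rceil$ rounds. By (2) and Markov's inequality, the relative error exceeds $\varepsilon$ with probability at most $0.02$.

**Directed networks.** Use poll (a). By (6) and (7) we may take $S=4\kappa^2\kappa_0^6H$. A round costs at most $8\Gamma^2$ queries in expectation, so the expected total is $O(\kappa^2\Gamma^2H/\varepsilon^2)$.

**Undirected networks.** Use poll (b). Its bound on $\sigma^2$ is proportional to $1/C$ and its cost bound is proportional to $C$. These factors cancel, but we must first estimate $C$. We do this by a standard geometric search, as in [10].

For $k=0,1,\dots$, let $\theta_k=2^{-k}\Gamma$ and average $N_k=\lceil500\Gamma^2\sqrt H/\theta_k\rceil$ fresh copies of $Z$. Stop and set $\theta=\theta_k$ as soon as the average is at least $\theta_k^2$.

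By Markov's inequality, the probability of stopping with $\theta>8C$ is at most $\sum_{\theta_k>8C}C^2/\theta_k^2\le1/48$. At the stage with $C/4<\theta_k\le C/2$, Chebyshev's inequality and (9) bound the probability of not stopping by
$$\frac{16}{9}\cdot\frac{5\Gamma^2\sqrt H}{N_kC}<0.01 .$$
So the event $E=\{C/4<\theta\le8C\}$ has probability at least $0.96$. The stages with $\theta_k>C/4$ have total expected cost at most $\sum4CN_k=O(\Gamma^2\sqrt H)$.

On $E$, (6) and (9) allow $S=40\kappa^2\kappa_0^6\Gamma^2\sqrt H/\theta$. Running (1) with fresh polls then costs at most $4Ct=O(\kappa^2\Gamma^2\sqrt H/\varepsilon^2)$ queries in expectation.

In both cases, abort when the number of queries exceeds $100$ times the stated bound on its expectation. This adds at most $0.01$ to the failure probability and makes the query bound hold in the worst case. The total failure probability is below $0.1$. ∎

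## 6. The lower bounds in Theorem 1

We use Le Cam's method, with the chain rule for relative entropy and the inequalities $2\,\mathrm{TV}^2\le\mathrm{KL}\le\chi^2$ [13, Chapter 2].

Take $m=1$ and $W_i=\Psi=p_0=1$. Then $\Phi=C^2$ and $p_*=(1-\nu C^2)^{-1}$. Fix a rational $\eta$ with
$$3\varepsilon\le(\kappa-1)\eta\le4\varepsilon .$$
Thus $\eta\le4\cdot10^{-4}$ and $\eta=\Theta(\varepsilon/\kappa)$.

### 6.1 Two reductions

Let $P_0,P_1$ be distributions on networks with the same $n$ and $\delta$. Call them *separated* if there is $\phi>0$ such that, with probability at least $0.99$ under each, the network satisfies the constraints of the class and
$$(1-\eta)\phi\le C^2\le\phi\ \text{ under }P_0,\qquad C^2\le(1-2\eta)\phi\ \text{ under }P_1 .$$

**Lemma 6.** *Let $P_0,P_1$ be separated and set $\nu=(1-1/\kappa)/\phi$. The transcripts of any correct algorithm under $P_0$ and $P_1$ are at total variation distance at least $0.32$.*

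*Proof.* On the stated events, $\kappa_\nu\le\kappa$. Moreover, $\kappa/p_*\le1+(\kappa-1)\eta$ under $P_0$, while $\kappa/p_*\ge1+2(\kappa-1)\eta$ under $P_1$. The ratio of these two bounds is at least
$$\frac{1+6\varepsilon}{1+3\varepsilon}>\frac{1+\varepsilon}{1-\varepsilon}.$$
So comparing $\hat p$ with a fixed threshold identifies either distribution with probability at least $0.99\cdot\frac23=0.66$. ∎

We construct weighted examples, with $\delta=1$ and $G=A$. The next lemma removes the weights.

**Lemma 7.** *Let $T\ge1$. Let $\mathcal F$ be a finite family of nonnegative rational $n\times n$ matrices with zero diagonal and spectral radius below $1$. There are $\delta>0$ and random unweighted graphs $G_A$, for $A\in\mathcal F$, on a common vertex set, with the following properties.*

1. *The network $\delta G_A$ has the same $\langle c^2\rangle$ and $\langle c^4\rangle$ as $A$, and no larger $\|K\|$. It is undirected if $A$ is symmetric.*
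2. *Any $T$ adaptive queries to $G_A$ can be simulated, within total variation $0.01$, by $T$ queries to $A$. The simulator is the same for all $A\in\mathcal F$.*

*Proof.* Choose an integer $L$ such that every nonzero $LA_{ij}$, over all $A\in\mathcal F$, is an integer at least $\Delta=400T^2$. Let $N$ be an integer exceeding all these values, and set $\delta=1/L$.

Replace agent $i$ by a cloud $\{i\}\times\mathbb Z_N$. Make $(j,y)$ an in-neighbour of $(i,x)$ exactly when $(x+y)\bmod N<LA_{ij}$. Then permute the labels in each cloud uniformly and independently.

Block $(i,j)$ of $(\delta G_A)^k$ has all row and column sums equal to $(A^k)_{ij}$. Hence the Neumann series converges, and block $(i,j)$ of the new resolvent has all row and column sums equal to $K_{ij}$. So every agent in cloud $i$ has centrality $c_i$. That block is nonnegative and therefore has norm at most $K_{ij}$, so the new resolvent has norm at most $\|K\|$. This proves property 1.

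To simulate a query in cloud $i$, query $i$ in $A$ to obtain $d_i$ and $j$. Return $Ld_i$ and a uniform label in cloud $j$.

To compare this with the real process, condition on the history and on the positions of the at most $2T$ labels seen so far. The cloud $j$ of the next answer has the simulated law. Given $j$, the sampled neighbour is unseen except with probability $2T/\Delta$. Its label is then uniform among the unseen labels of the cloud, which is within $2T/\Delta$ of uniform. The total error is at most $4T^2/\Delta=0.01$. ∎

Combining the two lemmas gives the following criterion.

> **Criterion.** Let $P_0,P_1$ be separated and supported on such a family $\mathcal F$. Suppose that, after any history, the law of the next answer under $P_1$ has $\chi^2$-divergence at most $\chi$ from its law under $P_0$. Then at least $0.18/\chi$ queries are needed on unweighted graphs.

Indeed, a correct $T$-query algorithm yields transcripts on the weighted networks at distance at least $0.3$. So $T\chi\ge\mathrm{KL}\ge2(0.3)^2$.

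### 6.2 Undirected networks

We hide a small degree-preserving rewiring between two hubs. Put
$$\gamma=1/\lfloor\Gamma\rfloor,\qquad\varrho=1-\gamma\ge\tfrac12,\qquad h=\lfloor\sqrt{H-2}\rfloor,\qquad n_0=h^2+2\le H .$$
In $\mathbb R^{n_0}$ define
$$v=\Big(\tfrac23,\tfrac13,\tfrac2{3h},\dots,\tfrac2{3h}\Big),\qquad u=(1,-1,0,\dots,0).$$
Then $\|v\|=1$, $u^Tv=\frac13$, $u^T\mathbf 1=0$, and $s:=v^T\mathbf 1=1+\frac{2h}3\ge\frac23\sqrt H$. For $0\le\xi\le\frac1{18}$ let
$$B_\xi=\varrho\,vv^T-\xi\,uu^T,\qquad A_\xi=\begin{pmatrix}0&B_\xi\\B_\xi&0\end{pmatrix}.$$
Let $P_0$ and $P_1$ be the point masses at $A_0$ and $A_\xi$, where $\xi=100\gamma\eta\le\frac1{18}$.

**Membership.** The matrix $B_\xi$ is nonnegative, and its spectrum lies in $[-2\xi,\varrho]$. So $\|K\|\le1/\gamma\le\Gamma$. The centrality vector of $A_\xi$ consists of two copies of $c_\xi=(I-B_\xi)^{-1}\mathbf 1$. Hence $\langle c^4\rangle/C^4\le n_0\le H$. The same holds for $A_0$.

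**Separation.** Put $\zeta=\xi/(1+2\xi)$, $w=v-\zeta u/3$ and $z=\varrho\zeta/(9\gamma)$. Direct multiplication gives $B_\xi\mathbf 1=\varrho sv$ and $(I-B_\xi)w=\gamma(1+z)v$. Therefore
$$c_\xi=\mathbf 1+\frac{b}{1+z}\,w,\qquad b=\frac{\varrho s}{\gamma}\ge s .$$
We have $w^T\mathbf 1=s$ and $\|w\|^2=1-\frac29\zeta(1-\zeta)\le1$. Let $F=2bs+b^2$, so that $F\ge3s^2\ge n_0$. Then
$$\|c_0\|^2=n_0+F,\qquad\|c_\xi\|^2\le n_0+\frac F{1+z}\le\Big(1-\frac z{2(1+z)}\Big)\|c_0\|^2 .$$
Since $\zeta\ge0.9\,\xi$, we have $z\ge\xi/(20\gamma)=5\eta$. So the factor in parentheses is at most $1-2\eta$. The pair is separated, with $\phi=\|c_0\|^2/n_0$.

**Information per query.** Both networks have degrees $\varrho sv_i$. Under $A_0$, a query returns index $j$ on the opposite side with probability $v_j/s$. Under $A_\xi$ this probability changes only when $i,j\in\{1,2\}$, and then by $\xi/(\varrho sv_i)\le6\xi/s$. So the $\chi^2$-divergence is at most
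$$\frac{36\xi^2}{s^2}\Big(\frac{3s}2+3s\Big)=\frac{162\,\xi^2}{s}=O\Big(\frac{\eta^2}{\Gamma^2\sqrt H}\Big).$$
The criterion gives $Q(\mathcal U,\varepsilon)=\Omega(\kappa^2\Gamma^2\sqrt H/\varepsilon^2)$. ∎

### 6.3 Directed networks

Here a fraction of order $1/H$ of the agents carries a constant share of the welfare, and recognizing one of them takes about $\Gamma^2$ queries.

Put $g=\lfloor\Gamma/5\rfloor\ge2$, $h=\lfloor\sqrt H/10\rfloor\ge2$ and $\ell=g^2h$. Let $N$ be a large multiple of $\ell^2$. There are $N$ *sources*, $N/\ell^2$ *relays* and $N$ *followers*. Each follower is either ordinary or special. The table specifies the rows of $A$. Each total weight is spread evenly over the indicated group.

| Agent | Weight on sources | Weight on relays | Centrality |
|---|---|---|---|
| source | $0$ | $0$ | $1$ |
| relay | $\ell$ | $0$ | $1+\ell$ |
| ordinary follower | $g$ | $0$ | $1+g$ |
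| special follower | $g-1/g$ | $1/g$ | $1+g+gh$ |

Let $f_0=h^{-2}$, $\tau=12\eta$ and $f_1=(1-\tau)f_0$. Followers are special independently, with probability $f_0$ under $P_0$ and $f_1$ under $P_1$. Let $f$ be the realized fraction of special followers. As $N\to\infty$, it converges in probability to $f_0$ or $f_1$ respectively. In particular, we may assume $f\le2h^{-2}$.

**Membership.** Bound the three nonzero blocks of $A$ by their Frobenius norms. The relay–source block has norm at most $1$. The follower–source block has norm at most $g$. The follower–relay block has norm at most $\ell\sqrt f/g\le\sqrt2g$. Since $K=I+A+A^2$,
$$\|K\|\le1+(1+g+\sqrt2g)+\sqrt2g\le5g\le\Gamma .$$
Next, $\sum_ic_i^2\ge Ng^2$. Using $g,h\ge2$,
$$\frac1N\sum_ic_i^4\le1+\frac{(1+\ell)^4}{\ell^2}+(1+g)^4+\frac{2(1+g+gh)^4}{h^2}\le22g^4h^2 .$$
Since $n\le3N$, it follows that $\langle c^4\rangle/C^4\le66h^2\le H$.

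**Separation.** We have $C^2=\frac NnS(f)$, where $S(f)=S_0+fS_1$ and
$$S_0=1+\frac{(1+\ell)^2}{\ell^2}+(1+g)^2\le3g^2,\qquad S_1=(1+g+gh)^2-(1+g)^2\ge g^2h^2 .$$
Thus $f_0S_1\ge S(f_0)/4$, and so $S(f_1)\le(1-3\eta)S(f_0)$. For large $N$ the pair is separated, with $\phi=(1+\eta/2)\frac NnS(f_0)$.

**Information per query.** Degrees do not depend on which followers are special. The followers' types remain independent given any history, because the likelihood factorizes. So the next answer has the same law under $P_0$ and $P_1$, unless the queried agent is a follower that has never returned a relay.

Suppose such a follower has been queried $k$ times, and put $q=(1-g^{-2})^k$. Under prior probability $f'\in\{f_0,f_1\}$, its next answer is a relay with probability
$$\pi(f')=\frac1{g^2}\cdot\frac{f'q}{1-f'(1-q)}\le\frac{f'}{g^2}\le\frac1{16}.$$
Given its group, the answer is uniform. Moreover,
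$$\frac{\pi(f_1)}{\pi(f_0)}=(1-\tau)\Big(1-\frac{\tau f_0(1-q)}{1-f_1(1-q)}\Big)\in[1-2\tau,\,1].$$
So the $\chi^2$-divergence is
$$\frac{(\pi(f_0)-\pi(f_1))^2}{\pi(f_0)(1-\pi(f_0))}\le\frac{5\tau^2}{g^2h^2}=O\Big(\frac{\eta^2}{\Gamma^2H}\Big).$$
The criterion gives $Q(\mathcal D,\varepsilon)=\Omega(\kappa^2\Gamma^2H/\varepsilon^2)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

The upper bounds follow from Theorem 1 with $H=n$. For the lower bounds we apply Lemma 6 directly to a $T$-query algorithm.

**Directed networks.** Let $\delta=n^{-1/2}$. Under $P_0$, one uniformly random agent has all the others as in-neighbours, and there are no other edges. Under $P_1$ the graph is empty. Both have $\|K\|\le2$. The value of $C^2$ tends to $2$ under $P_0$ and equals $1$ under $P_1$, so the pair is separated for large $n$. The transcripts agree until the distinguished agent is queried, which happens with probability at most $T/n$. Hence $T\ge0.32n$.

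**Undirected networks.** Let $k=\lfloor\sqrt n\rfloor-1$ and $\delta=1/(4\sqrt k)$. Take $k$ hubs, each adjacent to $k$ private leaves. Add $k$ spare agents and one root, for a total of $(k+1)^2$ agents.

- In $G_0$, every hub is adjacent to the root, and the spares are isolated.
- In $G_1$, each hub is adjacent to its own spare, and the root is isolated.

Each graph is a union of two star forests of norm at most $\sqrt k$, so $\|K\|\le2$. The hub centralities in $G_0$ and $G_1$ are, respectively,
$$\frac{1+\delta(k+1)}{1-2\delta^2k}\qquad\text{and}\qquad\frac{1+\delta(k+1)}{1-\delta^2(k+1)} .$$
The first is at least the second, so the hubs and private leaves are at least as central in $G_0$ as in $G_1$. The root has centrality at least $(\delta k)^2=k/16$ in $G_0$. Each spare has centrality at most $2$ in $G_1$.

Thus $\sum_ic_i^2$ is larger in $G_0$ by at least $k^2/256-4k-1$, while it is at most $4(k+1)^2$. The relative gap is at least $1/1024-o(1)$, which exceeds $2\eta$ for large $k$. So the uniformly relabelled graphs form a separated pair.

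Couple the two runs by using the same labelling, and the same choice among a hub's $k+1$ neighbours. The transcripts agree until a spare or the root is named or returned. For $T\le k$, each query causes this with conditional probability at most
$$\frac{k+1}{(k+1)^2-2k}+\frac1{k+1}\le\frac3k .$$
Lemma 6 gives $T\ge k/10$. ∎
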